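\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sat}{\textsc{3-Sat}}
\newcommand{\mfi}{\textsc{Minimum Fill-In}}
\newcommand{\ic}{\textsc{Interval Completion}}
\newcommand{\pic}{\textsc{Proper Interval Completion}}
\newcommand{\tpc}{\textsc{Trivially Perfect Completion}}
\newcommand{\thc}{\textsc{Threshold Completion}}
\newcommand{\cc}{\textsc{Chain Completion}}

\title{Linear reductions and faster algorithms for\\
Minimum Fill-In and other completion problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
We study the cost of deciding whether an $n$-vertex graph can be made chordal, interval,
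proper interval, trivially perfect, threshold, or chain by inserting at most $k$ edges.
We prove three unconditional results.
\begin{itemize}
\item \sat{} on formulas of size $s$ reduces in polynomial time to each of the six problems
with $n=\Oh(s)$. Under the Satisfiability Hypothesis, none of them can therefore be solved in time
$2^{\Oh(n^{1-\eps})}$ or $2^{\Oh(k^{1/2-\eps})}\cdot n^{\Oh(1)}$.
For five of the problems, the best reductions known gave only the exponents $1/2$ and $1/4$.
\item \sat{} reduces to \mfi{} with $k=\Oh(s^2/\log^2 s)$. Hence the
$2^{\Oh(\sqrt k\log k)}\cdot n^{\Oh(1)}$-time algorithm of Fomin and Villanger solves \sat{}
in time $2^{\Oh(s)}$, and every asymptotic saving in its exponent carries over to \sat.
\item \tpc, \thc, and \cc{} can be solved in time $2^{\Oh(\sqrt k)}\cdot n^{\Oh(1)}$.
This removes the factor $\log k$ from the known exponents.
\end{itemize}
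The reductions use no probabilistically checkable proofs and no assumption on \textsc{Min Bisection}.
\end{abstract}

\section{Introduction}

A \emph{completion problem} asks whether a given graph on $n$ vertices can be brought into a fixed
graph class by inserting at most $k$ edges. For chordal graphs this is \mfi, the combinatorial
problem behind sparse Gaussian elimination. We consider it together with \ic, \pic, \tpc, \thc,
and the bipartite problem \cc, and refer to these as \emph{the six problems}.

Yannakakis~\cite{Yan} proved that \mfi{} is NP-hard, and Kaplan, Shamir, and Tarjan~\cite{KST}
that it is fixed-parameter tractable. Fomin and Villanger~\cite{FV} then solved \mfi{} and \cc{}
in time $2^{\Oh(\sqrt k\log k)}\cdot n^{\Oh(1)}$. The same bound was later reached for trivially
perfect and threshold graphs~\cite{DFPV} and for interval graphs~\cite{IC}. For proper interval
graphs the exponent is $\Oh(k^{2/3}\log k)$~\cite{PIC}.

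Bliznets, Cygan, Komosa, Mach, and Pilipczuk~\cite{BCKMP} investigated whether the square root
is necessary. From the Exponential Time Hypothesis (ETH) they derived that, for some $c$, none of
the six problems has a $2^{\Oh(\sqrt n/\log^c n)}$ or $2^{\Oh(k^{1/4}/\log^c k)}\cdot n^{\Oh(1)}$
algorithm. To exclude $2^{o(n)}$ and $2^{o(\sqrt k)}\cdot n^{\Oh(1)}$ they needed a stronger
hypothesis, on approximating \textsc{Min Bisection} in regular graphs.
Cao and Sandeep~\cite{CS} reached $2^{\Oh(k^{1/2-\eps})}\cdot n^{\Oh(1)}$ under ETH for \mfi.
Their reduction does not apply to the other five problems, for which the exponent $1/4$ has, to our
knowledge, not been improved.

The assumptions themselves have since changed. In October 2026, OpenAI and Anthropic announced
subexponential algorithms for \sat; we rely on the accounts in~\cite{MIT,Molter}. For formulas of
size $s$ (variables plus clauses), the reported running time is $2^{\Oh(s/\sqrt{\log s})}$.
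This refutes ETH. It also refutes the bisection hypothesis of~\cite{BCKMP}, because bisection in
bounded-degree graphs is expressed by a formula of linear size. It leaves intact the
\emph{Satisfiability Hypothesis} (SH) of Stearns and Hunt~\cite{SH}, which is equivalent to saying
that \sat{} has no $2^{\Oh(s^{1-\eps})}$-time algorithm for any
$\eps>0$~\cite[Lemma~2.1]{MIT}. We therefore state our hardness results as reductions, which hold
whatever the complexity of \sat{} turns out to be.

\paragraph*{Our results.}
The first theorem removes the quadratic blow-up from the reductions of~\cite{BCKMP}.

\begin{theorem}\label{thm:linear}
For each of the six problems, there is a polynomial-time algorithm that transforms a 3-CNF formula
of size $s$ into an equivalent instance with $n=\Oh(s)$ and $k=\Oh(s^2)$.
\end{theorem}

For \mfi{} the parameter can be made smaller still.

\begin{theorem}\label{thm:log}
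There is a polynomial-time algorithm that transforms a 3-CNF formula of size $s$ into an equivalent
instance of \mfi{} with $k=\Oh(s^2/\log^2 s)$.
\end{theorem}

Substituting these bounds into the running time of a hypothetical algorithm gives the following.

\begin{corollary}\label{cor:lower}
\leavevmode
\begin{enumerate}
\item[(a)] Unless SH fails, none of the six problems can be solved in time
$2^{\Oh(n^{1-\eps})}$ or $2^{\Oh(k^{1/2-\eps})}\cdot n^{\Oh(1)}$, for any $\eps>0$.
\item[(b)] Let $c\ge 0$, and suppose that \sat{} has no $2^{o(s/\log^c s)}$-time algorithm.
Then none of the six problems can be solved in time $2^{o(n/\log^c n)}$ or
$2^{o(\sqrt k/\log^c k)}\cdot n^{\Oh(1)}$, and \mfi{} cannot be solved in time
$2^{o(\sqrt k\log^{1-c}k)}\cdot n^{\Oh(1)}$.
\end{enumerate}
\end{corollary}

By part (a), the exponent $1/2$ is optimal for the five problems where it has been attained.
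For $c=0$, the premise of part (b) is ETH~\cite{IPZ}. So the bounds $2^{o(n)}$ and
$2^{o(\sqrt k)}$ of~\cite{BCKMP} follow from ETH alone, and for \mfi{} the bound rises to
$2^{o(\sqrt k\log k)}$, which matches~\cite{FV}. If the announced algorithms are correct, part (b)
is vacuous for $c<1/2$. Its premise remains open for every $c\ge 1/2$; hypotheses of this form are
discussed in~\cite[Section~1.2]{MIT}. In particular, a $2^{\Oh(\sqrt k)}\cdot n^{\Oh(1)}$ algorithm
for \mfi{} would solve \sat{} in time $2^{\Oh(s/\log s)}$, faster than those algorithms.
For three of the other problems we do obtain this running time.

\begin{theorem}\label{thm:alg}
\tpc, \thc, and \cc{} can be solved in time $2^{\Oh(\sqrt k)}\cdot n^{\Oh(1)}$.
\end{theorem}

Thus, for four of the six problems, composing our reduction with the best algorithm solves \sat{}
in time $2^{\Oh(s)}$, so no logarithmic factor is lost between the two.

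One clause of~\cite{BCKMP} is not recovered. Their bisection hypothesis also excludes time
$2^{o(n+m)}$ for \cc, where $m$ is the number of edges. Our instances are dense and give no such bound.

\paragraph*{Our techniques.}
In a completion problem, the decisions that encode a formula come with many incidental edges.
The reductions of~\cite{BCKMP,CS} absorb this noise into an approximation gap. We instead arrange
that the number of incidental edges is exactly the same for all intended solutions.

For Theorem~\ref{thm:linear} we view \cc{} as precedence-constrained scheduling on one machine,
an equivalence due to Woeginger~\cite{Woe}. Each vertex of an \textsc{Independent Set} instance
becomes a chain of $28$ jobs that runs either early or late. A clock fixes the positions of the early
jobs. Any two early chains then pay the same price for being interleaved, with a surcharge of $4$
if the vertices are adjacent.

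For Theorem~\ref{thm:log} we force a separator with one vertex on each of $\Oh(s/\log s)$ paths.
Turning it into a clique takes almost the whole budget. The position of each chosen vertex on its path
carries $\Omega(\log s)$ bits, which are read by small gadgets at both ends. Several ingredients
are borrowed. Private sets of non-neighbours in a large clique come from Cao and Sandeep~\cite{CS},
and the conflict graph of partial assignments from Feige et al.~\cite{FGLSS}. Packing bits into
words of logarithmic length is standard~\cite{LMS}, and we route them as in a Bene\v{s}
network~\cite{Ben}.

For Theorem~\ref{thm:alg} we keep the decomposition used by Drange et al.~\cite{DFPV} and enumerate
its parts differently. We grow a connected set by branching on its boundary, as in~\cite{FVext},
but always on a vertex with the fewest new neighbours. Every inversion in the sequence of decisions
then certifies a missing edge. Counting such sequences by integer partitions follows Fomin and
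Pilipczuk~\cite{FP}.

\paragraph*{Related work.}
The closest results are those of~\cite{BCKMP} and~\cite{CS}. Both rest on almost linear-size PCPs,
and their reductions from \sat{} yield the exponents $1/4-\eps$ and $1/2-\eps$, respectively, under SH
as well. Cao and Sandeep also rule out approximation schemes for \mfi, and Bonnet~\cite{Bon}
recently ruled out constant-factor approximation for \ic. Our results concern exact algorithms only.

\paragraph*{Outline of the paper.}
Section~\ref{sec:prelim} collects notation and known facts. Theorems~\ref{thm:linear},
\ref{thm:log}, and~\ref{thm:alg} are proved in Sections~\ref{sec:linear}, \ref{sec:log},
and~\ref{sec:alg}, which can be read independently. Section~\ref{sec:concl} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graph notation}

We write $[r]=\{1,\dots,r\}$. For a vertex set $X$, the set $N(X)$ consists of the vertices outside
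$X$ with a neighbour in $X$, and $N[X]=X\cup N(X)$. A subscript names the graph when needed.
A set $X$ is \emph{complete to} $Y$ if all edges between them are present. Vertices with equal closed
neighbourhoods are \emph{twins}. A \emph{completion} of $G$ is a supergraph on the same vertex set
that lies in the class under consideration.

\subsection{Chordal graphs}

A graph is \emph{chordal} if it has no induced cycle of length at least four. Equivalently, it has a
\emph{perfect elimination ordering}, in which the later neighbours of every vertex form a clique.
Such an ordering can be chosen to end with any prescribed clique~\cite{Gol}. In such an ordering,
two vertices are adjacent whenever they are joined by a path whose inner vertices precede both~\cite{RTL}.

\begin{lemma}\label{lem:clique}
Let $H$ be chordal, let $x$ be a vertex, and let $C$ be a connected set disjoint from $N_H[x]$.
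Then $N_H(C)\cap N_H(x)$ is a clique. In particular, the common neighbours of two non-adjacent
vertices form a clique.
\end{lemma}
\begin{proof}
Two non-adjacent vertices of this set, a shortest path between them through $C$, and $x$ would induce
a cycle of length at least four.
\end{proof}

\begin{lemma}\label{lem:twins}
Let $T_1,\dots,T_r$ be disjoint sets, each consisting of twins of $G$. In some minimum chordal
completion of $G$, each $T_i$ still consists of twins.
\end{lemma}
\begin{proof}
Start from any minimum chordal completion. For $i=1,\dots,r$, replace all vertices of $T_i$ by twins
of a vertex of $T_i$ of least degree. This keeps the edges of $G$, preserves chordality, does not
increase the number of edges, and does not separate twins in the earlier sets.
\end{proof}

\subsection{Subclasses and chain graphs}

A graph is \emph{trivially perfect} if every connected induced subgraph has a universal vertex.
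This class is closed under induced subgraphs, disjoint unions, and adding a universal vertex.
A bipartite graph is a \emph{chain graph} if the neighbourhoods of the vertices on one side
(equivalently, on either side) are nested. A graph is \emph{threshold} if its vertices split into a
clique and an independent set so that the edges between the two form a chain graph.

\begin{lemma}[{\cite{Yan} and \cite[Section~5]{BCKMP}}]\label{lem:transfer}
Let $G$ be bipartite. Obtain $G_1$ by turning one side into a clique, and $G_2$ by turning both
sides into cliques. The following numbers of inserted edges are equal: the optimum of \cc{} on $G$,
the optima of \thc{} and \tpc{} on $G_1$, and the optima of \mfi, \ic, and \pic{} on $G_2$.
\end{lemma}

\subsection{Satisfiability}

Clauses have at most three literals. At the cost of a constant factor in the size, we assume that
every variable occurs at most three times~\cite{Tov}. We also assume that the size exceeds a suitable
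constant, since smaller formulas can be solved directly.

\section{A linear reduction to Chain Completion}\label{sec:linear}

\subsection{From scheduling to Chain Completion}

A \emph{scheduling instance} is a set of jobs with a partial order $\preceq$, in which every job $x$
has a processing time $p(x)$ and a weight $w(x)$, both non-negative integers. Its \emph{size} is
$\sum_x(p(x)+w(x))$. A \emph{schedule} is a linear extension of $\preceq$. The completion time of $y$
is the total processing time of the jobs up to and including $y$. The \emph{cost} of a schedule is the
weighted sum of completion times, that is,
\begin{equation}\label{eq:cost}
\sum_x p(x)w(x)+\sum_{x\text{ before }y}p(x)w(y).
\end{equation}
The following lemma is essentially Woeginger's~\cite{Woe}.

\begin{lemma}\label{lem:woe}
A scheduling instance of size $S$ yields, in time polynomial in $S$ and the number of jobs, a
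bipartite graph on $S$ vertices for which the least total number of edges in a chain completion
equals the least cost of a schedule.
\end{lemma}
\begin{proof}
For every job $x$, put a set $A_x$ of $p(x)$ vertices on side $A$ and a set $B_x$ of $w(x)$ vertices
on side $B$. Make $A_x$ complete to $B_y$ whenever $x\preceq y$. Given a schedule, join $A_x$ to $B_y$
whenever $x$ is not later than $y$. This is a chain completion, and its number of edges is the cost
of the schedule.

Conversely, given a chain completion, order $A$ so that the neighbourhood of every vertex of $B$ is a
prefix. Let $\ell(y)$ be the length of the shortest prefix containing $\bigcup_{x\preceq y}A_x$.
Every vertex of $B_y$ has degree at least $\ell(y)$. Since $\ell$ is monotone along $\preceq$,
there is a schedule that sorts the jobs by $\ell$. In it, the sets $A_x$ of all jobs up to $y$ lie in
the prefix of length $\ell(y)$, so $y$ completes by time $\ell(y)$. Hence the cost is at most the
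number of edges.
\end{proof}

\subsection{From Independent Set to scheduling}

\begin{lemma}\label{lem:sched}
Given an $n$-vertex graph $G$ of maximum degree at most $4$ and $\kappa\in[n]$, one can compute in
polynomial time a scheduling instance of size $\Oh(n)$ and an integer $K$, such that some schedule
costs at most $K$ if and only if $G$ has an independent set of size $\kappa$.
\end{lemma}
\begin{proof}
Put $h=28$ and $\eta(j)=j(h-j)$. Every vertex $v$ gets a chain of jobs $v_1\prec\dots\prec v_h$
with $w(v_i)=1$ and $p(v_i)=2(h-i)+1$. Then
\begin{equation}\label{eq:prefix}
p(v_1)+\dots+p(v_j)=hj+\eta(j)\qquad(0\le j\le h).
\end{equation}

Split $E(G)$ greedily into seven matchings. The \emph{cells} of a matching are its edges and the
singletons of its unmatched vertices, so they partition $V(G)$. Form $14$ \emph{rounds}: round $2m-1$
lists the cells of the $m$-th matching in some order, and round $2m$ lists them in reverse.
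Go through the rounds $r=1,\dots,14$, and for each cell $e$ of round $r$ in turn create the
\emph{slot} $\{v_{2r-1}:v\in e\}$ followed by the slot $\{v_{2r}:v\in e\}$. Number the slots
$1,\dots,R$ in order of creation, and let $\alpha(x)$ be the number of the slot of job $x$.
We have $R\le hn$ and $\alpha(v_1)<\dots<\alpha(v_h)$. Because each list of cells appears once in
each direction, the sum $\Sigma=\sum_i\alpha(v_i)$ is the same for all $v$.

The \emph{clock} is a further chain $t_1\prec\dots\prec t_R\prec z$. We set $p(t_i)=4h$ and
$w(t_i)=0$, and require $t_{\alpha(x)}\prec x$ for every job $x$ of a vertex. It remains to specify $z$. Let
\[
\gamma=4\sum_{r=1}^{13}\eta(2r)=7280 .
\]
Since $\gamma>h$, there is an integer $\delta$ for which
\[
\lambda:=h\delta+4h(hR-\Sigma)\qquad\text{satisfies}\qquad \gamma(\kappa-1)<\lambda<\gamma\kappa ,
\]
and $|\delta|=\Oh(n)$. Let $T=\Oh(n)$ be the total processing time of all jobs other than $z$. Set
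\[
w(z)=W:=|\delta|+T+1,\qquad p(z)=hW+\delta .
\]
The instance has size $\Oh(n)$.

Call a schedule \emph{tidy for} $X\subseteq V(G)$ if all jobs of vertices outside $X$ come after $z$,
and every job $x$ of a vertex in $X$ lies between $t_{\alpha(x)}$ and the next job of the clock.
Every $X$ has a tidy schedule.

\begin{claim}\label{cl:tidy}
Every optimal schedule is tidy for some $X$.
\end{claim}
\begin{proof}
Suppose that exactly $j$ jobs of $v$ precede $z$, where $0<j<h$. Move them, in order, to directly
after $z$. The result is a schedule. By~\eqref{eq:prefix}, job $z$ completes $hj+\eta(j)$ earlier.
Each moved job is delayed by at most $p(z)+T$, and no other job is delayed. The cost changes by at most
\[
j(hW+\delta+T)-W(hj+\eta(j))\le j(\delta+T-W)<0 .
\]
So in an optimal schedule each vertex has all its jobs on one side of $z$.

Now suppose that a job $x$ with $\alpha(x)<i$ lies between $t_i$ and the next job of the clock, and
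take the first such $x$. The jobs between $t_i$ and $x$ belong to slot $i$, so there are at most two
of them. Neither they nor $t_i$ are predecessors of $x$. Moving $x$ to directly before $t_i$ saves
at least $4h$ on $x$ and loses at most $2p(x)<4h$ on the others. This contradicts optimality.
\end{proof}

\begin{claim}\label{cl:value}
The least cost of a schedule tidy for $X$ is
$C+\gamma\binom{|X|}{2}-\lambda|X|+4|E(G[X])|$, where $C$ does not depend on $X$.
\end{claim}
\begin{proof}
We evaluate~\eqref{eq:cost}. The first sum and the pairs inside one chain, including the clock,
contribute a constant.

The pairs formed by a job of $v$ and a job of the clock contribute $4h\Sigma+h^2W$ if $v\in X$, and
$4h^2R+h(hW+\delta)$ otherwise. So each vertex of $X$ saves $\lambda$.

Fix distinct vertices $u,v$. For a job $y$ of either of them, let $j_y$ be the number of jobs of the
other vertex that come before $y$. Then $\sum_y j_y=h^2$. By~\eqref{eq:prefix}, the pairs formed by
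a job of $u$ and a job of $v$ contribute $h^3+\sum_y\eta(j_y)$. The last sum is non-negative, and it
is zero when one chain entirely precedes the other. This is so if exactly one of $u,v$ is in $X$.
It can be achieved for all pairs outside $X$ at once, by running their chains one after another.

Let $u,v\in X$. If they lie in different cells of round $r$, their four jobs of that round contribute
$2\eta(2r-2)+2\eta(2r)$ to the sum. If they share a cell, the contribution is
$\eta(2r-2)+2\eta(2r-1)+\eta(2r)$, which is larger by exactly $2$. Adjacent vertices share a cell in
two rounds, and non-adjacent vertices never do. So the sum is $\gamma+4$ if $uv\in E(G)$,
and $\gamma$ otherwise.
\end{proof}

Let $g(x)=\gamma\binom x2-\lambda x$. The difference $g(x)-g(x-1)=\gamma(x-1)-\lambda$ is negative for
$x\le\kappa$ and positive for $x>\kappa$. Thus $\kappa$ is the only integer minimizer of $g$.
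By the two claims, the optimum is at most $K:=C+g(\kappa)$ if and only if some set of size $\kappa$
induces no edge. The constant $C$ is computed from the case $X=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Create a vertex for every occurrence of a literal. Join two vertices if they lie in one clause or are
complementary. This graph has $\Oh(s)$ vertices and maximum degree at most $4$. It has an independent
set whose size is the number of clauses exactly when the formula is satisfiable.
Lemmas~\ref{lem:sched} and~\ref{lem:woe} give a bipartite graph on $\Oh(s)$ vertices. We let $k$ be $K$
minus its number of edges, and output a trivial no-instance if this is negative.
Since $K=\Oh(s^2)$, this proves the theorem for \cc. Lemma~\ref{lem:transfer} gives the other five problems.
\end{proof}

\section{Saving a logarithm for Minimum Fill-In}\label{sec:log}

\subsection{Preparing a constraint system}

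A \emph{block system} has $N$ variables with values in $\{L+1,\dots,2L\}$, where $L=2^t$.
It comes with two partitions $\mathcal B_1,\mathcal B_2$ of the variables into \emph{blocks} of size
$D$. We say that the blocks of $\mathcal B_\sigma$ are on \emph{side} $\sigma$, and we regard blocks on
different sides as distinct. Every block carries constraints, each on one or two of its variables.
A \emph{solution} is an assignment satisfying all constraints.

\begin{lemma}\label{lem:block}
A 3-CNF formula of size $s$ can be transformed in polynomial time into an equivalent block system
with $N=\Theta(s/\log s)$, $L=\Theta(s^{1/25})$, and $2\le D=\Oh(s^{1/25})$.
\end{lemma}
\begin{proof}
We first recall the routing argument of~\cite{Ben}: every permutation $\theta$ of a product of $d$
finite sets is a composition of $2d-1$ permutations, each changing only one coordinate.
For $d\ge2$, write the product as $A\times Y$, where $A$ is the first factor. For every element $(a,y)$
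with $\theta(a,y)=(a',y')$, put an edge $yy'$ between two copies of $Y$. This bipartite multigraph is
$|A|$-regular, so by K\H{o}nig's theorem its edges can be properly coloured with the elements of $A$,
in polynomial time. An element whose edge has colour $c$ travels along
$(a,y)\to(c,y)\to(c,y')\to(a',y')$. All three steps are permutations, and the middle one is
decomposed recursively for each $c$, using the same sequence of coordinates.

Let $t=3\lfloor(\log_2 s)/75\rfloor$, and let $b$ be the least integer with $tb^{25}\ge3s$.
Call the elements of $[t]\times[b]^{25}$ \emph{positions}. Partition them into triples
$\{3i-2,3i-1,3i\}\times\{y\}$; there are at least $s$ triples. Give every Boolean variable its own
triple and, independently, give every clause its own triple. For every occurrence, choose a source
position in the triple of its variable and a target position in the triple of its clause, so that
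sources are distinct and targets are distinct. Take a permutation that maps each source to its target,
and decompose it into $\theta_1,\dots,\theta_{51}$, applied in this order.

The variables of the system are the pairs $(j,y)$ with $0\le j\le51$ and $y\in[b]^{25}$.
We read their values as $t$-bit words, so each \emph{layer} $j$ assigns a bit to every position.
The constraints are as follows.
\begin{itemize}
\item In layer $0$, the three bits in the triple of each Boolean variable are equal.
\item For $j\in[51]$ and every position $x$, bit $x$ of layer $j-1$ equals bit $\theta_j(x)$ of layer $j$.
\item In layer $51$, the bits at the target positions of each clause satisfy that clause.
\end{itemize}
They have a solution exactly when the formula is satisfiable.

For $j\in[51]$, choose a coordinate of $[b]^{25}$ such that $\theta_j$ changes none of the other $24$.
The blocks of step $j$ are the sets $\{j-1,j\}\times\ell$, where $\ell$ is a line of $[b]^{25}$ in that
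direction. The blocks of step $52$ are the sets $\{51,0\}\times\ell$ for the lines in an arbitrary fixed
direction. The odd steps form $\mathcal B_1$ and the even steps form $\mathcal B_2$. Every constraint
lies within a block, to which we assign it. Finally, $N=52b^{25}$ and $D=2b$.
\end{proof}

\subsection{The construction}

Fix a block system from Lemma~\ref{lem:block}. A \emph{label} of a block $B$ is a map
$x\colon S\to[2L]$, where $S\subseteq B$ has one or two elements. It is \emph{admissible} if its values
exceed $L$ and it satisfies all constraints of $B$ whose variables lie in $S$. Two labels of $B$
\emph{conflict} if they give different values to some variable. Each block has
\[
\lambda=2LD+4L^2\tbinom D2\ \text{ labels, with }\ \mu=D+\tbinom D2\ \text{ possible domains.}
\]
Number the labels of each block from $1$ to $\lambda$. Put $M=4\lambda^2$ and $q=5N$.
The graph $G$ has the following three parts, and no other edges.

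\begin{description}
\item[Centre.] The set $U$ consists of vertices $u_1,\dots,u_{3L+1}$ and disjoint sets
$U_1,\dots,U_\lambda$ of size $M$. There are two further sets $Q_1,Q_2$ of size $q$.
Both $U\cup Q_1$ and $U\cup Q_2$ are cliques.

\item[Gadgets.] For a block $B$ on side $\sigma$, the set $X_B$ has a vertex for every label of $B$.
Conflicting labels are adjacent, and $X_B$ is complete to $Q_\sigma$. A label $x$ is adjacent to all of
$U$, with two exceptions. If $x$ is admissible and has number $i$, it has no neighbour in $U_i$;
we then write $U_x$ for $U_i$. If $x$ is a one-variable label $v\mapsto a$, it is not adjacent to $u_a$.
For $v\in B$, the $2L$ labels with domain $\{v\}$ form a clique $Z^\sigma_v$, called a \emph{port} of $v$.

\item[Wires.] Every variable $v$ has two \emph{wires}, $(v,1)$ and $(v,2)$. The wire $(v,\sigma)$ is a
path $p_1,\dots,p_{3L+1}$ in which $p_i$ is adjacent to $u_i$, the vertex $p_1$ is complete to
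$Z_v^\sigma$, and $p_{3L+1}$ is complete to $Z_v^{3-\sigma}$.
The wires of a block are the $2D$ wires of its variables.
\end{description}

Choosing a \emph{cut vertex} $p_c$ on a wire leaves two \emph{arms}, $\{p_i:i<c\}$ and $\{p_i:i>c\}$.
Each is associated with the port at its end of the wire. A non-empty arm $C$ with port $Z$ has
\[
N_G(C)=Z\cup\{p_c\}\cup\{u_i:p_i\in C\}.
\]
The last set is how the position of the cut reaches the gadget.

\subsection{The cost of wires and gadgets}

The first lemma shows that the cost of an arm is linear in its length over a wide range.
Consequently, a wire has no preference among the cut positions that represent values.

\begin{lemma}\label{lem:arm}
Let $C$ be a non-empty arm. Let $H$ be a chordal completion of $G[N_G[C]]$ in which $N_G(C)$ is a clique.
Then at least $(t+4)|C|$ edges of $H$ have an endpoint in $C$. If $L\le|C|\le2L$, equality holds for
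some such $H$.
\end{lemma}
\begin{proof}
Let $m=|C|$, and let $r$ be the end of $C$ that is complete to the port. An ordering of $C$ defines a
binary tree: the root is the last vertex, and its subtrees are defined recursively on the subpaths left
by deleting it. Let $I(p)$ be the subpath formed by the subtree of $p$, and let $d(p)$ be the depth of $p$,
where the root has depth $1$. A subpath $I$ has $|I|+2$ neighbours in $G$ if $r\notin I$, and
$|I|+2L+1$ neighbours otherwise. Therefore
\begin{equation}\label{eq:tree}
\sum_{p\in C}|N_G(I(p))|=\sum_{p\in C}d(p)+2m+(2L-1)\,d(r).
\end{equation}

Take a perfect elimination ordering of $H$ that ends with $N_G(C)$, and consider its tree.
Every vertex of $N_G(I(p))$ comes after $p$ and is joined to $p$ by a path through $I(p)$, so it is
adjacent to $p$. Hence~\eqref{eq:tree} is a lower bound on the number of edges in question.

Conversely, given any such tree, make $N_G(C)$ a clique and join every $p$ to $N_G(I(p))$.
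If $p'$ is the parent of $p$, then $N_G(I(p))\subseteq\{p'\}\cup N_G(I(p'))$. By induction from the root,
all these sets are cliques. So the graph is chordal, and it attains~\eqref{eq:tree}.

It remains to minimize~\eqref{eq:tree}. A binary tree has at most $2^{d-1}$ nodes of depth $d$.
So for every $j\ge0$, the depths in a binary tree with $m'$ nodes sum to at least
\[
(j+1)m'-\sum_{d=1}^{j}(j+1-d)2^{d-1}=(j+1)m'-(2^{j+1}-j-2).
\]
A balanced tree attains this value when $2^j-1\le m'\le2^{j+1}-1$.
If $r$ is the root, apply the bound with $j=t$ to the tree on the other $m-1$ vertices.
Then~\eqref{eq:tree} is at least
\[
m+(t+1)(m-1)-(2L-t-2)+2m+(2L-1)=(t+4)m,
\]
and equality is possible for $L\le m\le2L$. If $d(r)\ge2$, apply it with $j=t+1$ to the whole tree.
Then~\eqref{eq:tree} is at least $(t+2)m-(4L-t-3)+2m+2(2L-1)>(t+4)m$.
\end{proof}

The two arms of a wire have $3L$ vertices in total, and the cut vertex will be complete to $U$.
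We accordingly allow each wire
\[
\omega=3L(t+4)+|U|
\]
edges.

Next consider a block $B$ and a map $f\colon B\to[2L]$. A label is \emph{correct} if it is a restriction
of $f$, and \emph{wrong} otherwise. Let $F_v$ be the set of labels that give $v$ a value different from
$f(v)$. Then $F=\bigcup_{v\in B}F_v$ is the set of the $\lambda-\mu$ wrong labels. Let $\nu$ be the number
of conflicting pairs formed by a correct and a wrong label. For distinct $v_1,\dots,v_j\in B$, let
$\rho_j=|F_{v_1}\cup\dots\cup F_{v_j}|$. Conflicts are invariant under permuting the variables and
permuting the values of any one variable. So $\nu$ and $\rho_j$ do not depend on $B$, on $f$, or on the
chosen variables. We allow each gadget
\begin{equation}\label{eq:beta}
\beta=\Big[\tbinom{\lambda-\mu}{2}+\nu\Big]+\Big[\lambda|U|-\mu M-D\Big]+\Big[2\sum_{j=1}^D(\rho_j+1)\Big]
\end{equation}
edges. The first and third brackets add up to at most $\binom\lambda2+2D\lambda$, which is less than $M-\lambda$.

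\begin{lemma}\label{lem:gadget}
Let $H$ be a chordal completion of $G$ in which each $U_i$ consists of twins. Let $P_B$ contain one cut
vertex from each wire of a block $B$. Suppose that $P_B\cup U$ is a clique of $H$, and that each vertex of
$P_B$ is complete to the port of its variable in $X_B$. Then $H$ has at least $\beta$ edges with one
endpoint in $X_B$ and the other in $X_B\cup U\cup P_B$.

If it has exactly $\beta$, then there is a map $f\colon B\to[2L]$ whose correct labels are all admissible,
such that for every $v\in B$ the label $v\mapsto f(v)$ is not adjacent in $H$ to $u_{f(v)}$.
\end{lemma}
\begin{proof}
Call $x\in X_B$ \emph{selected} if it is admissible and has no neighbour in $U_x$ in $H$.
All other labels are complete to $U_1\cup\dots\cup U_\lambda$. Two selected labels $x,y$ are non-adjacent,
as otherwise they induce a $4$-cycle with a vertex of $U_x$ and a vertex of $U_y$. In particular they do
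not conflict, so they have different domains, and at most $\mu$ labels are selected.

If fewer than $\mu$ are selected, there are at least $\lambda|U|-(\mu-1)M-\lambda>\beta$ edges between
$X_B$ and $U$. Otherwise, the selected labels are exactly the correct labels of some $f$.
For a correct label $x$, let $K_x$ be the set of common neighbours in $H$ of $x$ and a vertex of $U_x$.
By Lemma~\ref{lem:clique} it is a clique, and it contains all labels that conflict with $x$.
We account for the three brackets of~\eqref{eq:beta} in turn.

Any $y\in F_v$ and $y'\in F_{v'}$ both conflict with the restriction of $f$ to $\{v,v'\}$.
Thus $F$ is a clique, and $H[X_B]$ has at least $\binom{\lambda-\mu}2+\nu$ edges.

Let $x_v$ denote the label $v\mapsto f(v)$. For $a\ne f(v)$, both $u_a$ and the label $v\mapsto a$ lie in
$K_{x_v}$, so they are adjacent. Hence the only non-edges between $X_B$ and $U$ are the $\mu M$ pairs
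between correct labels $x$ and their sets $U_x$, and possibly the $D$ pairs $x_vu_{f(v)}$.
This gives the second bracket, with equality only if all these $D$ pairs are non-edges.

Both cut vertices of $v$ lie in $K_{x_v}$, so they are complete to $F_v\cup\{x_v\}$. As $F$ and $P_B$ are
cliques and $H$ has no induced $4$-cycle, the neighbourhoods in $F$ of the vertices of $P_B$ are nested.
Sort $P_B$ by increasing neighbourhood. The first $i$ vertices belong to at least $\lceil i/2\rceil$
variables, so the $i$-th has at least $\rho_{\lceil i/2\rceil}$ neighbours in $F$. It is also adjacent to a
correct label. Summing over $i\in[2D]$ gives the third bracket.
\end{proof}

\subsection{Correctness}

Call a pair of vertices \emph{local} if it is not contained in $U$ but is contained in $U\cup X_B\cup W$,
for some block $B$ and some wire $W$ of $B$. Let $m_0$ be the number of local edges of $G$.
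The \emph{global fill} of a completion $H$ is the number of inserted edges that are not local.
Thus the total number of inserted edges is
\begin{equation}\label{eq:split}
(\text{global fill of }H)+(\text{number of local edges of }H)-m_0 .
\end{equation}
There are $2N$ wires and $2N/D$ blocks. We set
\[
\Phi=\binom{2N}{2}+4Nq,\qquad k=\Phi+2N\omega+\frac{2N}{D}\,\beta-m_0 .
\]
We have $\lambda=\Oh(s^{4/25})$, so $\omega$ and $\beta$ are $\Oh(\lambda^4)=\Oh(s^{16/25})$.
For large $s$, therefore,
\begin{equation}\label{eq:sizes}
\omega,\beta\le N/100,\qquad D\le N/4,\qquad L\ge100,\qquad k<25N^2=q^2 .
\end{equation}

\begin{lemma}\label{lem:complete}
If the block system has a solution $f$, then $G$ has a chordal completion with $k$ inserted edges.
\end{lemma}
\begin{proof}
Cut both wires of each variable $v$ at $p_{f(v)}$, and let $P$ be the set of cut vertices.
Every arm has between $L$ and $2L$ vertices. Insert edges in three stages.
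\begin{enumerate}
\item Make $P\cup U$ a clique, complete to $Q_1\cup Q_2$.
\item In every block $B=\{v_1,\dots,v_D\}$, make $F$ a clique, complete to $U$. Join both cut vertices of
$v_j$ to the label $v_j\mapsto f(v_j)$ and to $F_{v_1}\cup\dots\cup F_{v_j}$.
\item For every arm $C$, insert the edges of an optimal graph from Lemma~\ref{lem:arm}.
\end{enumerate}
After the second stage, $N_G(C)$ is already a clique for every arm $C$ of a wire of $v$.
Indeed, the only $u_i$ missed by a vertex of the port is $u_{f(v)}$, which is not in $N_G(C)$.
The global fill is $\Phi$. Since all correct labels are admissible, the local edges number $\beta$ per
gadget and $\omega$ per wire. By~\eqref{eq:split}, we have inserted $k$ edges.

To see that the result is chordal, first eliminate the arms, as in Lemma~\ref{lem:arm}.
Then treat each block, say on side $\sigma$. The remaining neighbours of a correct two-variable label lie
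in the clique $F\cup U\cup Q_\sigma$. Those of the label $v\mapsto f(v)$ lie in the clique formed by
$F_v\cup U\cup Q_\sigma$ and the cut vertices of $v$. Eliminate these labels. Next eliminate the wrong labels
$y$ in decreasing order of the least $j$ with $y\in F_{v_j}$. The remaining neighbours of $y$ lie in the
clique formed by $F_{v_1}\cup\dots\cup F_{v_j}\cup U\cup Q_\sigma$ and the cut vertices of $v_j,\dots,v_D$.
After all blocks, eliminate $Q_1$, then $Q_2$, and finally $P\cup U$.
\end{proof}

\begin{lemma}\label{lem:sound}
If $G$ has a chordal completion with at most $k$ inserted edges, then the block system has a solution.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:twins}, take such a completion $H$ in which each of $Q_1,Q_2,U_1,\dots,U_\lambda$ consists
of twins. Since $q^2>k$, there is no edge between $Q_1$ and $Q_2$. For $\sigma\in\{1,2\}$, let $S_\sigma$ be the
neighbourhood in $H$ of the component of $H-N_H[Q_\sigma]$ that contains $Q_{3-\sigma}$.
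Then $S_\sigma$ separates $Q_1$ from $Q_2$, contains $U$, and is complete to $Q_\sigma$.
By Lemma~\ref{lem:clique}, it is a clique.

For every variable, $S_\sigma$ contains one of its ports entirely or meets both of its wires.
Call a variable \emph{blocked} if $S_1$ or $S_2$ contains one of its ports. For each wire $W$ of an unblocked
variable, fix vertices $r_\sigma(W)\in S_\sigma\cap W$ for $\sigma=1,2$. Such a wire is \emph{good} if
$r_1(W)=r_2(W)$ and no other vertex of $W$ has a neighbour in $Q_1\cup Q_2$. All remaining wires, including
those of blocked variables, are \emph{bad}.

\begin{claim}\label{cl:global}
If there are $e$ bad wires, the global fill is at least $\Phi+eN/4$.
\end{claim}
\begin{proof}
Let $a$ variables be blocked. We exhibit three disjoint families of non-local inserted edges.

Suppose that $S_\sigma$ contains a port of $v$. At least $N-2D\ge N/2$ variables share no block with $v$.
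Each of them has a port vertex or wire vertex in $S_\sigma$, and this vertex is adjacent to all $2L$ vertices
of the port. Over all blocked variables, an edge is counted at most twice. We obtain at least
$aLN/2\ge50aN$ edges, each with an endpoint in a port. As $k<25N^2$, it follows that $a\le N/2$.

The unblocked variables have $N'=2(N-a)\ge N$ wires. The edges $r_1(W)r_1(W')$ between these wires, and the
edges from $r_\sigma(W)$ to $Q_\sigma$, number
\[
\tbinom{N'}2+2qN'\ \ge\ \Phi-2a(2N+2q)\ =\ \Phi-24aN .
\]

Finally, let $W$ be one of the $e-2a$ bad wires of unblocked variables. If $r_1(W)\ne r_2(W)$, then the
$N'-1$ edges $r_2(W)r_2(W')$ have not been counted yet, and each is charged to at most two wires.
Otherwise another vertex of $W$ is complete to $Q_1$ or $Q_2$, which gives $q$ new edges.
Either way, $W$ accounts for at least $N/4$ further edges.

The total is at least $\Phi+26aN+(e-2a)N/4\ge\Phi+eN/4$.
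\end{proof}

On a good wire $W$, take $r_1(W)$ as the cut vertex. Let $C$ be a non-empty arm of $W$ whose port is on side
$\sigma$. Then $C$ is disjoint from $N_H[Q_\sigma]$, while $N_G(C)$ is complete to $Q_\sigma$.
By Lemma~\ref{lem:clique},
\begin{equation}\label{eq:armclique}
N_G(C)\text{ is a clique of }H .
\end{equation}
Hence the cut vertex is complete to both ports; for an empty arm this holds already in $G$.
The cut vertices of good wires and the vertices of $U$ lie in the clique $S_1$.
So Lemma~\ref{lem:arm}, together with the edges from the cut vertex to $U$, gives at least $\omega$ local
edges for every good wire. Lemma~\ref{lem:gadget} gives at least $\beta$ local edges for every block whose
wires are all good. These sets of edges are pairwise disjoint.

A bad wire removes from this count its own $\omega$ and the $\beta$ of at most two blocks.
By~\eqref{eq:split}, \eqref{eq:sizes}, and Claim~\ref{cl:global}, the number of inserted edges is at least
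$k+e(N/4-3N/100)$. Thus $e=0$, and every gadget has exactly $\beta$ edges.

Lemma~\ref{lem:gadget} now gives an assignment for every block. Combine those on side $\sigma$ into an
assignment $f^\sigma$ of all variables. It takes values above $L$ and satisfies all constraints on side
$\sigma$. Let $p_c$ be the cut vertex of the wire $(v,\sigma)$. By~\eqref{eq:armclique}, the port
$Z^\sigma_v$ is complete to $\{u_i:i<c\}$, and $Z_v^{3-\sigma}$ is complete to $\{u_i:i>c\}$.
The non-edges supplied by Lemma~\ref{lem:gadget} force
\[
f^{3-\sigma}(v)\le c\le f^\sigma(v).
\]
This holds for both values of $\sigma$, so $f^1=f^2$ is a solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
The graph $G$ and the number $k$ are computable in polynomial time. By Lemmas~\ref{lem:block},
\ref{lem:complete}, and~\ref{lem:sound}, the instance $(G,k)$ is equivalent to the formula.
Moreover, $k<25N^2=\Oh(s^2/\log^2s)$.
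\end{proof}

\section{Algorithms for trivially perfect, threshold, and chain graphs}\label{sec:alg}

\subsection{Enumerating tight sets}

Call a non-empty set $D\subseteq V(G)$ \emph{$k$-tight} if
\begin{enumerate}
\item[(T1)] $G[D]$ is connected,
\item[(T2)] every vertex of $N(D)$ has a neighbour outside $N[D]$, and
\item[(T3)] at most $k$ non-adjacent pairs inside $N[D]$ have an endpoint in $N(D)$.
\end{enumerate}

\begin{lemma}\label{lem:enum}
In time $2^{\Oh(\sqrt k)}\cdot n^{\Oh(1)}$ one can list a family of connected sets that includes all
$k$-tight sets of $G$.
\end{lemma}
\begin{proof}
For every starting vertex $v$, run the following branching procedure. It maintains a set $A$ of accepted
vertices, initially $\{v\}$, a set of rejected vertices, and a binary word, both initially empty.
Write $S=N[A]$. While $S$ contains an undecided vertex, take an undecided $u\in S$ that minimizes
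$|N(u)\setminus S|$, breaking ties by a fixed order. If this number is zero, accept $u$. Otherwise branch:
either accept $u$ and append $1$ to the word, or reject $u$ and append $0$. When no undecided vertex is
left in $S$, output $A$, which is connected.

An \emph{inversion} of the word is a pair consisting of a $0$ and a later $1$. We abandon a branch once its
word has more than $k$ inversions. A word is determined by its numbers of zeros and ones and by the
multiset that records, for each zero, how many ones follow it. The positive members of this multiset form a
partition of the number of inversions. An integer $i$ has at most $e^{\pi\sqrt{2i/3}}$
partitions~\cite{Erd}. Words have length at most $n$, so the search visits
$2^{\Oh(\sqrt k)}\cdot n^{\Oh(1)}$ nodes.

Let $D$ be $k$-tight and let $v\in D$. Follow the branch that accepts exactly the vertices of $D$.
Along it $S\subseteq N[D]$, so by (T2) every vertex accepted without branching does belong to $D$.
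By (T1), this branch outputs $D$ unless it is abandoned. We bound its inversions.

Suppose that $u$ is rejected when the current set is $S_0$, and that $j\ge1$ ones are written afterwards.
Then $u\in N(D)$. Put $d=|N(u)\setminus S_0|$. The set $S$ changes only when a $1$ is written.
So the vertex accepted at the first of these ones was a candidate when $u$ was chosen, and it adds at
least $d$ vertices to $S$. Each subsequent $1$ adds at least one vertex. Therefore
$|N[D]\setminus S_0|\ge d+j-1$. By (T2), at most $d-1$ of these vertices are adjacent to $u$.
Hence $u$ has at least $j$ non-neighbours in $N[D]\setminus S_0$.

Charge these pairs to $u$. A pair is only charged to the endpoint that entered $S$ first, so no pair is
charged twice. By (T3), the word has at most $k$ inversions.
\end{proof}

\subsection{Dynamic programming}

\begin{lemma}\label{lem:tp}
\tpc{} can be solved in time $2^{\Oh(\sqrt k)}\cdot n^{\Oh(1)}$.
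\end{lemma}
\begin{proof}
The optimum is additive over components, so it suffices to compute it for a connected graph $G$ whenever it
is at most $k$. Let $H$ be a minimum completion, with at most $k$ inserted edges. As in~\cite{DFPV},
decompose it recursively into \emph{parts}. The set $V(G)$ is a part. For a part $D$, let $B(D)$ be the set of
universal vertices of $H[D]$; the components of $H[D\setminus B(D)]$ are the \emph{children} of $D$, and they
are parts. A part is either a clique of $H$ or has at least two children, since a universal vertex of an
only child would belong to $B(D)$.

By the closure properties of the class, $H[D]$ is a minimum completion of $G[D]$ for every part $D$.
This has two consequences.
\begin{enumerate}
\item[(i)] $G[D]$ is connected. Otherwise the edges of $H$ between its components could be deleted.
\item[(ii)] Every $u\in B(D)$ has a neighbour in $G$ in every child $D'$ of $D$. Otherwise the edges between
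$u$ and $D'$ could be deleted from $H[D]$. The result would be trivially perfect, being a disjoint union of
two induced subgraphs of $H$ with the vertices of $B(D)\setminus\{u\}$ added as universal vertices.
\end{enumerate}

Every part $D$ is $k$-tight in $G$. Condition (T1) is (i). A vertex $u\in N_G(D)$ lies in $B(D'')$ for a proper
ancestor $D''$ of $D$. By (ii), it has a neighbour in a child of $D''$ that does not contain $D$, which gives
(T2). Also, $u$ is adjacent in $H$ to all other vertices of $N_G[D]$, which gives (T3).

Let $\mathcal F$ be the family from Lemma~\ref{lem:enum}. For $D\in\mathcal F$, in order of increasing size,
let $c(D)$ be the least of the following numbers:
\begin{itemize}
\item the number of non-edges of $G[D]$;
\item for each $D'\in\mathcal F$ with $D'\subsetneq D$, and with $B=N_G(D')\cap D$, the number of non-edges of
$G[D]$ with an endpoint in $B$, plus the sum of $c$ over the components of $G[D\setminus B]$.
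\end{itemize}
Here $B\neq\emptyset$ because $G[D]$ is connected, and sets outside $\mathcal F$ have value $\infty$.
Every finite number in this list is the number of inserted edges of some trivially perfect completion of
$G[D]$. If $D$ is a part with a child $D'$, then $B=B(D)$ by (ii), and the components of $G[D\setminus B]$ are
the children of $D$ by (i). By induction, $c(D)$ is the optimum for every part $D$, including $V(G)$.
The computation takes time $|\mathcal F|^2\cdot n^{\Oh(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Lemmas~\ref{lem:tp} and~\ref{lem:transfer} settle \tpc{} and \cc. For \thc{} we follow~\cite{DFPV} in guessing
the split partition and then solving \cc.

Let $H$ be a minimum threshold completion of $G$, with at most $k$ inserted edges. Split it into a clique $K$
and an independent set $I$ that is as large as possible. Suppose that $v\in K$ has no neighbour in $I$ in $G$.
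Deleting the edges between $v$ and $I$ leaves a threshold completion, so by minimality $H$ has no such edges.
Then $v$ can be moved to $I$, a contradiction. Thus $I$ is a maximal independent set of $G$.

Every maximal independent set $J$ of $G$ is determined by $J\cap K$, because
$J\cap I=I\setminus N_G(J\cap K)$. The set $J\cap K$ is a clique in the complement of $G[K]$. That complement
has at most $k$ edges, so it is $\sqrt{2k}$-degenerate and has at most $1+n2^{\sqrt{2k}}$ cliques.

We therefore list the maximal independent sets of $G$ with polynomial delay~\cite{TIAS}, and reject if there
are more than $1+n2^{\sqrt{2k}}$. For each listed set $J$, we make $V(G)\setminus J$ a clique and solve \cc{}
between $J$ and $V(G)\setminus J$ with the remaining budget. Every success gives a threshold completion,
and on a yes-instance the choice $J=I$ succeeds.
\end{proof}

\section{Conclusions}\label{sec:concl}

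The square root in the exponent is necessary, under SH, for all six problems. At the finer scale of
logarithmic factors they appear to differ. Three of them can be solved in time
$2^{\Oh(\sqrt k)}\cdot n^{\Oh(1)}$, while the same bound for \mfi{} would give a $2^{\Oh(s/\log s)}$-time
algorithm for \sat.

We do not know on which side \ic{} falls. The construction of Section~\ref{sec:log} attaches many gadgets to
one large clique in a tree-like way, which an interval graph cannot do cheaply. For \pic, the gap between the
exponents $1/2$ and $2/3$ remains.

It is also open whether \sat{} has a linear reduction to sparse instances of \cc, or one with linearly many
vertices to \textsc{Feedback Arc Set in Tournaments}, which was studied in~\cite{BCKMP} as well.
Finally, can the methods behind the announced \sat{} algorithms be used in the opposite direction, to solve
\mfi{} in time $2^{o(\sqrt k\log k)}\cdot n^{\Oh(1)}$?

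\appendix
\section{Problem definitions}

\noindent\textsc{$\Pi$ Completion}, where $\Pi$ is the class of chordal, interval, proper interval,
trivially perfect, or threshold graphs. The chordal case is \mfi.\\
\textbf{Input:} A graph $G$ and an integer $k$.\\
\textbf{Question:} Can at most $k$ non-edges of $G$ be inserted so that the result lies in $\Pi$?

\medskip
\noindent\cc\\
\textbf{Input:} A bipartite graph $G$ with specified sides $A,B$, and an integer $k$.\\
\textbf{Question:} Can at most $k$ edges between $A$ and $B$ be inserted so that the result is a chain graph?

\end{document}
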